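# The random Kakutani theorem with acyclic values and mean-field dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a fixed point theorem for finite compositions of closed-graph maps with acyclic values in random locally convex modules. The domain need not be compact. The maps may also depend on expectations of functions of the unknown, so the resulting self-map need not be σ-stable. Finitely many expectations are always allowed. Countably many are allowed if and only if the atomless part of the probability space is saturated or null. We also solve both problems posed by Tu, Mu, Guo, Yang and Sun with their random Kakutani theorem. The first has a positive answer. The second has a positive answer exactly when the probability space has only finitely many atoms.

## 1. Introduction

### 1.1. Previous results

Tu, Mu, Guo, Yang and Sun [18, Theorem 2.9] proved the following extension of the noncompact Schauder theorem of [7].

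> Let $G$ be a random sequentially compact $L^0$-convex subset of a random normed (RN) module. Every σ-stable, $\mathcal T_c$-upper semicontinuous map $F:G\to2^G\setminus\{\emptyset\}$ with closed $L^0$-convex values has a fixed point.

They asked whether this holds for $\mathcal T_{\varepsilon,\lambda}$-upper semicontinuous maps (Problem 4.2). They also asked whether $\mathcal T_c$-upper semicontinuity of a σ-stable map is equivalent to random sequential upper semicontinuity (Problem 4.5).

More recently, Guo, Mu and Tu [6] used the theory of stable compactness [5] to prove a random KKM principle and a random Fan–Browder theorem. They deduced random Tychonoff and Schauder–Tychonoff theorems for single-valued σ-stable maps in random locally convex (RLC) modules. Earlier, Avilés and Zapata [1] gave a Boolean-valued transfer principle for locally $L^0$-convex modules, with a Brouwer-type theorem as an application. All of these results concern σ-stable maps.

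In ordinary locally convex spaces, the theorems of Eilenberg–Montgomery [3] and Himmelberg [8] lead to the theorem of Park, Singh and Watson [14] for compact compositions of acyclic maps.

### 1.2. Definitions

Fix a probability space $(\Omega,\mathcal F,P)$ with measure algebra $\mathbb B$ and expectation $\mathbb E$. Write $L^0=L^0(\mathcal F,\mathbb R)$. For $a\in\mathbb B$, let $I_a$ be its indicator, and let "on $a$" mean "almost surely on $a$". Events are written as $(\xi\le\eta)$, and so on. Let $e\in\mathbb B$ be the join of all atoms.

**Modules.** An RLC module is an $L^0$-module $E$ with a separating family $\mathcal P$ of $L^0$-seminorms. Complex modules are regarded as real ones. Finite products carry the seminorms of their factors, and $(L^0)^J$ carries the seminorms $|m_j|$, $j\in J$.

Let $\mathcal Q(E)$ consist of the $L^0$-seminorms which, on each member of some countable partition of unity, are dominated by a constant multiple of a finite maximum of members of $\mathcal P$. This family is closed under finite maxima, multiplication by $L^0_+$, and countable concatenation. From now on, "seminorm" means a member of $\mathcal Q(E)$.

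Unqualified topological terms refer to the topology with basic neighbourhoods
$$\{y:p(y-x)\le1\},\qquad p\in\mathcal Q(E).$$
This is the topology $\mathcal T_c(\mathcal P_{cc})$ of [6], and it equals $\mathcal T_c$ in an RN module. It is finer than $\mathcal T_{\varepsilon,\lambda}$, in which $x_\alpha\to x$ means that $p(x_\alpha-x)\to0$ in probability for every seminorm $p$.

**Stability.** A set is *stable* (σ-stable) if it is nonempty and contains all concatenations $\sum_nI_{a_n}x_n$ of its elements along countable partitions of unity. We refer to concatenation as gluing. A map $F:X\rightrightarrows Y$ between stable sets, always with nonempty values, is *stable* if its graph is stable. This agrees with the definition in [18]. It has *closed graph* if its graph is relatively closed in $X\times Y$.

A stable set $K$ is *stably compact* if every filter base of stable subsets of $K$ has a cluster point in $K$. It makes no difference to require the filter base to be closed under concatenation, since the concatenations of its members again form a filter base.

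**Acyclicity.** A *$q$-simplex* in a set $A$ is a tuple $(v_0,\dots,v_q)\in A^{q+1}$. Chains are finite rational combinations of simplices, with the usual boundary $\partial$. A $0$-cycle is a $0$-chain with coefficient sum zero. A chain is *$p$-small on $a$* if $p(v_i-v_j)\le1$ on $a$ for any two vertices of any one of its simplices.

A stable set $A$ is *stably acyclic* if for every $q\ge0$ and every seminorm $p$ there is a seminorm $r$ with the following property:

> Every $q$-cycle in $A$ that is $r$-small on some $a>0$ bounds a chain in $A$ that is $p$-small on some $b$ with $0<b\le a$.

We call $r$ a *witness for $(q,p)$*. Any larger seminorm is also a witness. Stable $L^0$-convex sets, stable star-shaped sets, and stably compact sets with a stable continuous contraction are stably acyclic (Proposition 3.1).

Over the *trivial base* $\mathcal F=\{\emptyset,\Omega\}$, RLC modules are Hausdorff locally convex spaces and stable compactness is compactness. For compact sets, stable acyclicity is then the usual rational Vietoris (Čech) acyclicity.

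**Richness.** Let $J$ be a set. Call $P$ *$J$-rich* if, for every $0<a\le e^c$ and every family $(u_j)_{j\in J}$ in $L^1$, there is a nonzero $\xi\in L^\infty$, vanishing off $a$, with $\mathbb E[\xi u_j]=0$ for all $j$.

By Hahn–Banach, this says that no such $L^1(a)$ is the closed span of a family indexed by $J$. Thus **every $P$ is $J$-rich when $J$ is finite**. For $J=\mathbb N$, it says that all these spaces $L^1(a)$ are nonseparable, that is, the atomless part of $P$ is saturated or null.

### 1.3. New results

We identify $\mathbb R^J$ with the constant elements of $(L^0)^J$.

**Theorem A.** *Let $P$ be $J$-rich, where $J$ may be empty. Assume that:*

1. *$X_0$ is a stable $L^0$-convex subset of an RLC module;*
2. *$X_1,\dots,X_k$ are stably compact subsets of RLC modules, and $X_k\subseteq X_0$;*
3. *each $F_i:X_{i-1}\times(L^0)^J\rightrightarrows X_i$ is stable, has closed graph, and has stably acyclic values;*
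4. *$h:X_k\to(L^0)^J$ is stable and continuous, and there are $\gamma_j\in L^1$ with $|h_j(x)|\le\gamma_j$ for all $x$ and $j$.*

*Then there are $x_i\in X_i$ such that*
$$x_0=x_k,\qquad x_i\in F_i\bigl(x_{i-1},\mathbb Eh(x_k)\bigr)\quad(1\le i\le k).$$

For $k=1$ the conclusion reads $x\in F(x,\mathbb Eh(x))$. Compared with [18], the theorem replaces:

- RN modules by RLC modules;
- a compact domain by a compact range;
- upper semicontinuity by a closed graph;
- convex values by acyclic values and finite compositions;
- σ-stable maps by maps $x\mapsto F(x,\mathbb Eh(x))$, which are generally not σ-stable.

The single-valued case with $k=1$ and $J=\emptyset$ is a random Schauder–Tychonoff theorem as in [6].

**Theorem B.** *If $P$ is not $\mathbb N$-rich, the conclusion of Theorem A fails for countably infinite $J$. It fails even with $k=1$, $X_0=X_1=\{x\in L^0:|x|\le1\}$, $L^0$-convex values, and $|h_j|\le1$.*

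Write "usc" for upper semicontinuous and "rs-usc" for random sequentially upper semicontinuous. The definitions are recalled in Section 6.

**Theorem C.** *Let $F:X\rightrightarrows Y$ be a stable map between stable subsets of RN modules.*

1. *If $F$ is $\mathcal T_c$-usc or $\mathcal T_{\varepsilon,\lambda}$-usc, it is rs-usc. If it is rs-usc with closed values, it has closed graph. Consequently the theorem of [18] holds for all rs-usc maps, and Problem 4.2 of [18] has a positive answer.*
2. *Rs-usc and $\mathcal T_c$-usc are equivalent for all such $F$ if and only if $P$ has only finitely many atoms, possibly none. This solves Problem 4.5 of [18].*
3. *If $P$ is atomless and $F$ is rs-usc, then either $F$ is single-valued, or every $x_0$ has a $\mathcal T_c$-neighbourhood on which $F(x)\subseteq F(x_0)$.*

Part 3 shows how much is gained by assuming only a closed graph. Over an atomless base, even $F(x)=\{y:0\le y\le x\}$ on $\{x\in L^0:0\le x\le1\}$ is outside the scope of [18]. It satisfies the hypotheses of Theorem A.

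**Methods and credit.** Sections 3 and 4 adapt the chain arguments of Eilenberg–Montgomery [3] and Begle [2]. The case $J=\emptyset$ is a random counterpart of [14], and could also be approached by the transfer method of [1]. We prove it directly. The full theorem involves non-stable maps, and its validity depends on $P$.

Section 5 uses Schmeidler's idea of solving for an aggregate [16], Lindenstrauss's proof of Lyapunov's theorem [12], and the principle of Olech and Visintin that weak convergence to an extreme point is strong [13, 19]. Theorem B is inspired by the counterexamples for large games in [10, 11, 15]. For general facts on locally convex spaces, see [17].

## 2. Stable compactness

We use two standard forms of *exhaustion*. Both follow from the countable chain condition in $\mathbb B$.

First, if every $a>0$ contains some $b>0$ with a given property, then a maximal disjoint family of such elements is a countable partition of unity.

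Second, call $\beta:A\to\mathbb B$ *local* if $I_ax=I_ay$ implies $a\wedge\beta(x)=a\wedge\beta(y)$. If $A$ is stable, then $\bigvee\beta(A)$ is attained. Indeed, take countably many values with that supremum, make them disjoint, and glue the corresponding points.

"Shrinking $b$" always means replacing it by a nonzero element below it.

**Lemma 2.1.**

(a) *The closure of a stable set equals its $\mathcal T_{\varepsilon,\lambda}$-closure. Stably compact sets are closed.*

(b) *Stable compactness passes to relatively closed stable subsets, continuous stable images, and finite products.*

(c) *A stable, random sequentially compact subset of an RN module is stably compact. So is the $L^0$-convex hull of a nonempty finite subset of an RLC module.*

These facts are known (see [4, 5]). We include short proofs.

*Proof.* (a) If $x$ is in the $\mathcal T_{\varepsilon,\lambda}$-closure of a stable set $A$, then $\bigvee_{y\in A}(p(y-x)\le1)=1$ for every $p$. This supremum is attained, so $x\in\overline A$. The sets $\{y\in A:p(y-x)\le1\}$ then form a filter base of stable sets whose only possible cluster point is $x$. This proves the second assertion.

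(b) The first two cases are immediate. Given a filter base $\mathcal A$ of stable subsets of $K_1\times K_2$, take a cluster point $x$ of its first projections. The sets $\{(u,v)\in A:p(u-x)\le1\}$, with $A\in\mathcal A$ and $p$ a seminorm, form a filter base of stable sets. If $y$ is a cluster point of their second projections, then $(x,y)$ is a cluster point of $\mathcal A$.

(c) Let $\mathcal A$ be a filter base of stable subsets of the given set $K$. Put
$$d_A(x)=\bigwedge_{y\in A}\|x-y\|,\qquad \rho(x)=\bigvee_{A\in\mathcal A}\min(1,d_A(x)).$$
Then $|\rho(x)-\rho(y)|\le\|x-y\|$. By gluing, $\rho(K)$ is directed downwards, so there are $x_n\in K$ with $\rho(x_n)\downarrow\delta:=\bigwedge\rho(K)$. The limit $x\in K$ of a convergent random subsequence satisfies $\rho(x)=\delta$.

Suppose $\delta\ne0$. The set $K$ is random totally bounded [7, Theorem 3.3]. Hence there are $0<b\le(\delta>0)$ and $y_1,\dots,y_n\in K$ with $\min_i\|y-y_i\|<\delta/2$ on $b$ for all $y\in K$. Shrinking $b$, choose $A_i\in\mathcal A$ with $d_{A_i}(y_i)>\delta/2$ on $b$. Any point of $\bigcap_iA_i$ gives a contradiction. Thus $d_A(x)=0$ for every $A\in\mathcal A$, and $x\in\overline A$ by exhaustion.

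The standard $L^0$-simplex is random sequentially compact by the randomized Bolzano–Weierstrass theorem [9]. The last assertion now follows from (b). ∎

**Lemma 2.2.** *Let $K$ be stably compact, and let $r_x$, $x\in K$, be seminorms. There are a countable partition of unity $(b_n)$ and finite nonempty sets $S_n\subseteq K$ such that*
$$\min_{x\in S_n}r_x(u-x)\le1\quad\text{on }b_n\qquad(u\in K).$$
*Consequently there is a seminorm $r$ such that, for all $u\in K$ and $a>0$, some $x\in K$ and $0<b\le a$ satisfy*
$$r_x(u-x)\le1\quad\text{and}\quad r_x\le r\qquad\text{on }b.\tag{1}$$

*Proof.* If the first assertion fails, there is $a>0$ such that no nonzero $b\le a$ admits such a finite set. By exhaustion, for every finite nonempty $S\subseteq K$ the set
$$A_S=\{u\in K:r_x(u-x)>1\text{ on }a\text{ for all }x\in S\}$$
is nonempty. These sets are stable and form a filter base. A cluster point $x\in K$ would belong to $\overline{A_{\{x\}}}$, which is impossible.

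For (1), take $r=\max_{x\in S_n}r_x$ on $b_n$. ∎

For $\Gamma\subseteq X\times Y$, write $\pi$ for the first projection and $\Gamma_x=\{w\in\Gamma:\pi w=x\}$.

**Lemma 2.3.** *Let $X\subseteq E$ be stable, $Y\subseteq E'$ stably compact, and $\Gamma$ a stable, relatively closed subset of $X\times Y$. Given $x\in\pi\Gamma$ and $p\in\mathcal Q(E\times E')$, there is $t\in\mathcal Q(E)$ with this property: if $w\in\Gamma$ and $t(\pi w-x)\le1$ on $a$, then some $w'\in\Gamma_x$ satisfies $p(w-w')\le1$ on $a$.*

*Proof.* Define
$$\beta(w)=\bigwedge_{w'\in\Gamma_x}(p(w-w')>1),\qquad N_t=\{w\in\Gamma:t(\pi w-x)\le1\},\qquad c_t=\bigvee\beta(N_t).$$
The function $\beta$ is local. By exhaustion, each $w$ admits $w'\in\Gamma_x$ with $p(w-w')\le1$ off $\beta(w)$.

If $t(\pi w-x)\le1$ on $a$, then gluing $w$ on $a$ with a point of $\Gamma_x$ off $a$ shows that $a\wedge\beta(w)\le c_t$. It therefore suffices to find $t$ with $c_t=0$. The same observation gives $a\wedge c_t\le c_{t'}$ whenever $t\ge t'$ on $a$. Concatenating countably many seminorms, we conclude that $c=\bigwedge_tc_t$ is attained.

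The sets $B_t=\{w\in N_t:\beta(w)\ge c\}$ are nonempty by exhaustion, are stable, and form a filter base. Let $y\in Y$ be a cluster point of their second projections. Then $(x,y)$ lies in every $\overline{B_t}$, and hence in $\Gamma_x$. Choose $v\in B_t$ with $p(v-(x,y))\le1$. Then $c\le\beta(v)=0$. ∎

## 3. A random Vietoris theorem

For maps $f,g$ defined on the vertices of a cycle $z$, the *prism*
$$H(v_0,\dots,v_q)=\sum_{i=0}^q(-1)^i(fv_0,\dots,fv_i,gv_i,\dots,gv_q)$$
satisfies $\partial Hz=gz-fz$. Also, every cycle in a one-point set is a boundary there.

**Proposition 3.1.** *A stable set $A$ is stably acyclic in either of the following cases.*

(a) *$A$ is star-shaped about some $x_*\in A$.*

(b) *$A$ is stably compact, and there is a stable continuous map $\eta:A\times L^0(\mathcal F,[0,1])\to A$ with $\eta(\cdot,0)=\mathrm{id}$ and $\eta(\cdot,1)$ constant.*

*Proof.* (a) Let $z$ be a cycle that is $2p$-small on $a>0$. Shrinking $a$, choose $N\in\mathbb N$ with $p(v-x_*)\le N/2$ on $a$ for all vertices $v$ of $z$. Put $g_i(v)=v+\frac iN(x_*-v)$. The prisms between $g_iz$ and $g_{i+1}z$ are $p$-small on $a$, and $g_Nz$ lies in a one-point set.

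(b) Given $p$, choose for each $x$ in the domain of $\eta$ a seminorm $r_x$ such that $r_x(u-x)\le2$ implies $p(\eta u-\eta x)\le1/2$. By gluing with $x$, this implication also holds on each $a$. Take $r$ from Lemma 2.2. By (1), $r(u-v)\le1$ on $a$ implies $p(\eta u-\eta v)\le1$ on $a$.

For a cycle that is $2r(\cdot,0)$-small on $a$, shrink $a$ so that $r(0,1)\le N/2$ on $a$ for some $N$. Now argue as in (a) with $g_i=\eta(\cdot,i/N)$. ∎

Call $F:X\rightrightarrows Y$ an *acyclic map* if $Y$ is stably compact and $F$ is stable, has closed graph, and has stably acyclic values.

**Theorem 3.2.** *If $X$ is stably compact and stably acyclic, then so is the graph $\Gamma$ of every acyclic map $F:X\rightrightarrows Y$.*

*Proof.* Stable compactness follows from Lemma 2.1. Identify $X$ with $X\times\{0\}$. Each fibre $\Gamma_x=\{x\}\times F(x)$ is stably acyclic.

Say that a chain in $\Gamma$ is *$p$-controlled at $u\in X$ on $a$* if it is $p$-small on $a$ and each of its vertices $v$ satisfies $p(\pi v-u)\le1$ on $a$.

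**Step 1.** *For every $q$ and $p$ there is $r=r(q,p)\ge p$ such that every $q$-cycle that is $r$-controlled at some $u$ on $a>0$ bounds a chain that is $p$-controlled at $u$ on some $0<b\le a$.*

For $x\in X$, let $s_x\ge p$ be a witness for $(q,p)$ in $\Gamma_x$. Let $t_x$ be given by Lemma 2.3 for $x$ and $3s_x$. Put $r_x=\max(3s_x,2t_x\circ\pi)$, and obtain $r\ge p$ from Lemma 2.2 applied to $X$.

Let $z$ be a $q$-cycle that is $r$-controlled at $u$ on $a$, and choose $x,b$ as in (1). Every vertex $v$ of $z$ satisfies $r_x(\pi v-x)\le2$, and hence $t_x(\pi v-x)\le1$, on $b$. So there is $g(v)\in\Gamma_x$ with $s_x(v-g(v))\le1/3$ on $b$.

Since $z$ is $3s_x$-small on $b$, both $gz$ and the prism $Hz$ from $z$ to $gz$ are $s_x$-small on $b$. After shrinking $b$, we have $gz=\partial c$ for a chain $c$ in $\Gamma_x$ that is $p$-small on $b$. Thus $z=\partial(c-Hz)$. Every vertex of $c-Hz$ is a vertex of $z$ or projects to $x$, and $p(x-u)\le1$ on $b$. This proves Step 1.

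**Step 2.** Fix $q$ and $p$. Define
$$p_{q+1}=p,\qquad p_{j-1}=2r(j-1,p_j)\quad(j=q+1,\dots,1).$$
Let $r\ge p_0$ be a witness for $(q,p_0)$ in $X$. Replacing $r$ by $\max(r,r\circ\pi)$, assume that $r\circ\pi\le r$. We show that $r$ is a witness for $(q,p)$ in $\Gamma$.

Let $z$ be a $q$-cycle in $\Gamma$ that is $r$-small on $a>0$. Then $\pi z=\partial c$ for a chain $c$ in $X$ that is $p_0$-small on some $0<b_0\le a$. Choose any set-theoretic section $\lambda:X\to\Gamma$ of $\pi$, and let $H$ be the prism from the identity to $\lambda\pi$. Then
$$z=\partial w,\qquad w=\lambda c-Hz.$$
Let $L$ be the finite set consisting of the simplices of $z$ and $w$ and all their faces. Each member of $L$ has a projection that is $p_0$-small on $b_0$. Call a member *fine* if it is itself $p_0$-small on $b_0$. Vertices, simplices of $z$, and faces of fine simplices are fine.

Starting with $b=b_0$ and shrinking $b$ finitely often, we assign to each $\sigma=(v_0,\dots,v_j)\in L$ a $j$-chain $\phi\sigma$ in $\Gamma$. We require that $\partial\phi\sigma=\phi\partial\sigma$, and that $\phi\sigma$ be $p_j$-controlled at $\pi v_0$ on $b$.

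For fine $\sigma$, put $\phi\sigma=\sigma$. For the others, use induction on $j\ge1$. The chain $\phi\partial\sigma$ is a $(j-1)$-cycle and is $p_{j-1}$-small on $b$. Each facet of $\sigma$ begins with $v_0$ or $v_1$, so each vertex $v$ of this cycle satisfies
$$p_{j-1}(\pi v-\pi v_0)\le1+p_{j-1}(\pi v_1-\pi v_0)\le2\quad\text{on }b.$$
The cycle is therefore $r(j-1,p_j)$-controlled at $\pi v_0$, and Step 1 supplies $\phi\sigma$.

Finally, $z=\phi z=\partial\phi w$, and $\phi w$ is $p$-small on $b$. ∎

## 4. Theorem A for $J=\emptyset$

For a stable set $D\subseteq X_0$, define the stable set of orbits
$$W(D)=\{(x_0,\dots,x_k)\in D\times X_1\times\dots\times X_k:\ x_i\in F_i(x_{i-1})\text{ for }1\le i\le k\}.$$
It is relatively closed in the displayed product. If $D$ is stably compact and stably acyclic, so is $W(D)$. To see this, apply Theorem 3.2 successively to the maps $(x_0,\dots,x_{i-1})\mapsto F_i(x_{i-1})$ on partial orbits.

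**Claim.** *For every seminorm $p$, some orbit in $W(X_0)$ satisfies $p(x_0-x_k)\le2$.*

By exhaustion, it suffices to obtain this inequality on some nonzero $b$ below any given $a>0$. Lemma 2.2 gives $0<b\le a$ and $z_0,\dots,z_n\in X_k$ such that
$$\min_i p(y-z_i)\le1\quad\text{on }b\qquad(y\in X_k).\tag{2}$$

Let $\Delta$ be the abstract simplex on $\{0,\dots,n\}$. For each nonempty face $s$, let $D_s\subseteq X_0$ be the $L^0$-convex hull of $\{z_i:i\in s\}$, and put $W_s=W(D_s)$. These sets increase with $s$. They are stably acyclic by Lemma 2.1, Proposition 3.1 and the preceding paragraph.

Put $p_n(x_0,\dots,x_k)=p(x_k)$. Choose $p_0\ge\dots\ge p_n$ so that $p_{j-1}$ is a witness for $(j-1,p_j)$ in all of the finitely many $W_s$.

We construct a chain map $\phi$ on the oriented rational chain complex of $\Delta$. Send each vertex $i$ to a point of $W_{\{i\}}$. Inductively, for a face $s$ of dimension $j\ge1$, the chain $\phi\partial s$ is a cycle in $W_s$ that is $p_{j-1}$-small on $b$. Shrinking $b$, fill it by a chain $\phi s$ in $W_s$ that is $p_j$-small on $b$.

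Only finitely many orbits occur as vertices of these chains. By (2), after shrinking $b$ again, each such orbit $w$ has a label $\ell(w)\in\{0,\dots,n\}$ with
$$p\bigl(x_k(w)-z_{\ell(w)}\bigr)\le1\quad\text{on }b.$$
Labelling induces a chain map to the oriented complex of $\Delta$, in which tuples with a repeated label go to zero.

Thus $\psi=\ell\phi$ is an augmentation-preserving chain endomorphism of the complex of $\Delta$. The Hopf trace formula gives
$$\sum_j(-1)^j\operatorname{tr}\psi_j=1.$$
Hence some face $s$ has nonzero coefficient in $\psi s$. So $\phi s$ contains a simplex $(w_0,\dots,w_j)$ whose set of labels is exactly $s$.

This simplex is $p_n$-small on $b$. Therefore $p(z_i-x_k(w_0))\le2$ on $b$ for every $i\in s$. Since $w_0\in W_s$, the point $x_0(w_0)$ is an $L^0$-convex combination of these $z_i$. It follows that $p(x_0(w_0)-x_k(w_0))\le2$ on $b$, proving the claim.

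The sets
$$A_p=\{(x_1,\dots,x_k):(x_0,\dots,x_k)\in W(X_0)\text{ and }p(x_0-x_k)\le2\text{ for some }x_0\}$$
now form a filter base of stable subsets of $X_1\times\dots\times X_k$. Let $(\bar x_1,\dots,\bar x_k)$ be a cluster point. Since $p$ can be taken arbitrarily large, $(\bar x_k,\bar x_1,\dots,\bar x_k)$ lies in the closure of $W(X_0)$. It also lies in $X_0\times\dots\times X_k$, so it belongs to $W(X_0)$. ∎

## 5. Dependence on expectations

We treat the atomless and atomic parts separately and then couple them.

**Lemma 5.1.** *Let $P$ be $J$-rich, and let $R\subseteq(L^0)^J$ be closed and stable. Suppose that every $f\in R$ vanishes on $e$ and satisfies $|f_j|\le\gamma_j\in L^1$ for all $j$. Then $\mathbb ER$ is compact and convex in $\mathbb R^J$.*

*Proof.* Give $(L^1)^J$ the product of the weak topologies, and let $C$ be the closed convex hull of $R$. Order intervals in $L^1$ are weakly compact, so $C$ is compact. It suffices to prove $\mathbb EC\subseteq\mathbb ER$.

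For convex combinations we have
$$I_a\sum_is_if^i+I_{a^c}\sum_lt_lg^l=\sum_{i,l}s_it_l\,(I_af^i+I_{a^c}g^l).$$
Since multiplication by $I_a$ is weakly continuous, $C$ is closed under finite gluing. Uniform approximation by simple coefficients then shows that $C$ is $L^0$-convex.

Let $v\in\mathbb EC$. By Krein–Milman, $\{f\in C:\mathbb Ef=v\}$ has an extreme point $f$. We claim that $f$ is extreme in $C$. Otherwise $f\pm u\in C$ with $u_{j_0}\ne0$ for some $j_0$. Apply richness on $a=(u_{j_0}\ne0)\le e^c$. It gives $\xi$ with $|\xi|\le1$, $\xi u\ne0$ and $\mathbb E[\xi u]=0$. Then $f\pm\xi u$ belong to $C$ and have expectation $v$, a contradiction.

By Milman's theorem, $f$ is the weak limit of a net $f^\alpha\in R$. Fix $j$ and put
$$u^\alpha=I_{(f_j^\alpha>f_j)}(f^\alpha-f).$$
By gluing, $f+u^\alpha$ and $f^\alpha-u^\alpha$ belong to $C$. Every cluster point $u$ of $(u^\alpha)$ therefore satisfies $f\pm u\in C$, so $u=0$. By compactness, $u^\alpha\to0$ weakly.

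In particular $\mathbb E(f_j^\alpha-f_j)^+\to0$. Since also $\mathbb E(f_j^\alpha-f_j)\to0$, we obtain $f_j^\alpha\to f_j$ in $L^1$. This holds for every $j$, so $f\in R$ by Lemma 2.1(a). ∎

For an RLC module $E$, regard $I_eE$ as an ordinary Hausdorff locally convex space. Its seminorms are the values $p(x)|_b$, where $p\in\mathcal Q(E)$ and $b$ is an atom. This topology is the restriction of $\mathcal T_{\varepsilon,\lambda}$.

**Lemma 5.2.** *If $F:X\rightrightarrows Y$ is an acyclic map, then $F^e(I_ex)=I_eF(x)$ defines an acyclic map $I_eX\rightrightarrows I_eY$ over the trivial base.*

*Proof.* Let $\Gamma$ be the graph of $F$. Gluing shows that $F^e$ is well defined, with graph $I_e\Gamma$.

Suppose $w\in X\times Y$ and $I_ew$ is in the closure of $I_e\Gamma$. Fix $w_0\in\Gamma$. Then $I_ew+I_{e^c}w_0$ lies in $X\times Y$ and in the $\mathcal T_{\varepsilon,\lambda}$-closure of $\Gamma$. By Lemma 2.1(a) it lies in $\Gamma$. Thus $F^e$ has closed graph.

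Let $A$ be stably compact and let $b$ be an atom. A filter base $\mathcal B$ in $I_bA$ lifts to the filter base of stable sets $\{x\in A:I_bx\in B\}$, $B\in\mathcal B$. Hence $I_bA$ is compact. By stability, $I_eA$ is homeomorphic to $\prod_bI_bA$, the product over all atoms. So $I_eA$ is compact.

Suppose that $A$ is also stably acyclic. The definition, with $a=b$, shows that each $I_bA$ is acyclic. Finite products of these sets are acyclic by Theorem 3.2, applied to constant maps over the trivial base.

Finally, fix $q$ and a continuous seminorm $p$ on $I_eE$. It depends only on finitely many atoms. Let $d$ be their join, and let $r\ge p$ be a witness for $(q,p)$ in $I_dA$, extended by $r(y)=r(I_dy)$. Fix $x_*\in A$. The map $y\mapsto I_dy+I_{e\wedge d^c}x_*$ sends $I_eA$ into itself and moves points by $r$-distance zero. Its prism joins every $r$-small cycle to an $r$-small cycle in a translate of $I_dA$, and the prism is itself $r$-small. Thus $r$ is a witness in $I_eA$. ∎

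**Proof of Theorem A.** Let $\Gamma$ be the set of all
$$(m,x_1,\dots,x_k,f)\in(L^0)^J\times X_1\times\dots\times X_k\times h(X_k)$$
such that $f=h(x_k)$ and $x_i\in F_i(x_{i-1},m)$ for all $i$, where $x_0:=x_k$. It is stable and relatively closed. By Section 4, every fibre $\Gamma_m$ is nonempty, and it is therefore stably compact.

For $m\in\mathbb R^J$, put
$$R(m)=\{I_{e^c}f:(m,x_1,\dots,x_k,f)\in\Gamma\},\qquad\Lambda(m)=\mathbb ER(m).$$
By Lemmas 2.1 and 5.1, $\Lambda(m)$ is nonempty, compact and convex.

We show that $\Lambda$ has closed graph for the ordinary product topology of $\mathbb R^J$. Let $m_\alpha\to m$, $f^\alpha\in R(m_\alpha)$ and $\mathbb Ef^\alpha\to v$. Fix $\varepsilon>0$ and a finite $J_0\subseteq J$. Apply Lemma 2.3 to $\Gamma$ at $m$, with the seminorm $\varepsilon^{-1}\max_{j\in J_0}|f_j|$, to obtain $t$.

The events $a_\alpha=(t(m_\alpha-m)\le1)$ satisfy $P(a_\alpha)\to1$. There are $\tilde f^\alpha\in R(m)$ with $|f^\alpha_j-\tilde f^\alpha_j|\le\varepsilon$ on $a_\alpha$ for $j\in J_0$. Hence
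$$|\mathbb Ef_j^\alpha-\mathbb E\tilde f_j^\alpha|\le\varepsilon+2\mathbb E[\gamma_jI_{a_\alpha^c}]\qquad(j\in J_0).$$
The last term tends to zero. Thus $v\in\overline{\Lambda(m)}=\Lambda(m)$.

Next, apply Lemma 5.2 to $h:X_k\to h(X_k)$. The single-valued map $h^e$ has closed graph and compact range, so it is continuous. Each coordinate of $\mathbb Eh^e(y)$ is a sum over the atoms, and this sum converges uniformly because $\gamma_j\in L^1$. Thus $y\mapsto\mathbb Eh^e(y)$ is continuous.

Let $M=\prod_j[-\mathbb E\gamma_j,\mathbb E\gamma_j]$. Over the trivial base, define
$$\begin{aligned}
\Psi_i&:I_eX_{i-1}\times M\rightrightarrows I_eX_i\times M,&\Psi_i(y,m)&=F_i^e(y,I_em)\times\{m\}\quad(1\le i\le k),\\
\Psi_{k+1}&:I_eX_k\times M\rightrightarrows I_eX_k\times M,&\Psi_{k+1}(y,m)&=\{y\}\times\bigl(\mathbb Eh^e(y)+\Lambda(m)\bigr).
\end{aligned}$$
The bounds $|h_j|\le\gamma_j$ ensure that the last set lies in $I_eX_k\times M$. All these maps are acyclic, and $I_eX_0\times M$ is convex. Section 4, over the trivial base, gives a fixed point of their composition.

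We thus obtain $m\in M$, points $y_i\in F_i^e(y_{i-1},I_em)$ with $y_0=y_k$, and points $x_i'\in F_i(x'_{i-1},m)$ with $x_0'=x_k'$, such that
$$m=\mathbb Eh^e(y_k)+\mathbb E[I_{e^c}h(x_k')].$$
Put $x_i=y_i+I_{e^c}x_i'$. By stability, $x_0=x_k$, $x_i\in F_i(x_{i-1},m)$, and $\mathbb Eh(x_k)=m$. ∎

**Proof of Theorem B.** There is $0<a\le e^c$ such that $L^1(a)$ is separable. Choose $u_1,u_2,\dots$ with $|u_j|\le I_a$ and with dense linear span in $L^1(a)$. Since $a$ is atomless, there is a random variable $\tau$ that is uniform on $[0,1]$ under $P(\cdot\mid a)$. Define
$$\rho_s=I_a\operatorname{sgn}\sin(\tau/s)\quad(s>0),\qquad\rho_s=0\quad(s\le0),\qquad c_j(s)=\mathbb E[\rho_su_j].$$
Each $c_j$ is continuous on $\mathbb R$. For $s>0$ this follows from dominated convergence. At $0$, condition on $\tau$ and use the Riemann–Lebesgue lemma for bounded periodic functions of mean zero.

Take $J=\{0,1,2,\dots\}$ and $G=\{x\in L^0:|x|\le1\}$. Put
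$$h_0(x)=I_a(1-x^2),\qquad h_j(x)=xu_j\quad(j\ge1).$$
For $m\in(L^0)^J$, define pointwise
$$\theta(m)=\sum_{j\ge1}2^{-j}\arctan\bigl(m_j-c_j(m_0)\bigr)u_j,$$
and set
$$F(x,m)=\{y\in G:y\,\theta(m)=-|\theta(m)|\}.$$
The map $h$ is stable and continuous. The map $\theta$ is stable and $\mathcal T_{\varepsilon,\lambda}$-continuous. Hence $F$ is stable, with closed graph and nonempty $L^0$-convex values.

Suppose $x\in F(x,m)$ with $m=\mathbb Eh(x)$. Put $s=m_0$ and
$$d_j=m_j-c_j(s)=\mathbb E[(x-\rho_s)u_j].$$
Since $|\rho_s|\le1$, we have $(x-\rho_s)\theta(m)\le0$. Taking expectations gives
$$\sum_{j\ge1}2^{-j}d_j\arctan d_j\le0.$$
So every $d_j$ vanishes, and $x=\rho_s$ on $a$. If $s>0$, then $|x|=1$ on $a$, so $s=\mathbb Eh_0(x)=0$. If $s\le0$, then $x=0$ on $a$, so $s=P(a)>0$. Both cases are contradictory. ∎

## 6. The two problems on upper semicontinuity

Let $F:X\rightrightarrows Y$ be a stable map between stable subsets of RN modules. For either topology, $F$ is *usc at $x_0$* if every neighbourhood of $F(x_0)$ contains $F(x)$ for all $x$ in some neighbourhood of $x_0$.

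For $\nu\in L^0(\mathcal F,\mathbb N)$, write $x_\nu=\sum_nI_{(\nu=n)}x_n$. Following [18], $F$ is *rs-usc at $x_0$* if the following holds. Whenever $x_n\to x_0$ in $\mathcal T_{\varepsilon,\lambda}$ and $V$ is a $\mathcal T_{\varepsilon,\lambda}$-neighbourhood of $F(x_0)$, there are almost surely strictly increasing random indices $\nu_l$ with $F(x_{\nu_l})\subseteq V$ for all large $l$.

Below, "near" refers to $\mathcal T_c$. Part (b) of the next lemma is in the spirit of the Choquet–Dolecki theorem on the compactness of the active boundary of an usc map.

**Lemma 6.1.** *Let $F$ be rs-usc at $x_0$, and put $A=F(x_0)$.*

(a) *For every $\varepsilon\in L^0_{++}$, we have $F(x)\subseteq A+\{y:\|y\|\le\varepsilon\}$ for $x$ near $x_0$.*

(b) *If $b\in\mathbb B$ and $I_bA$ is not $\mathcal T_{\varepsilon,\lambda}$-compact, then $I_{b^c}F(x)\subseteq I_{b^c}A$ for $x$ near $x_0$.*

*Proof.* In cases (a) and (b) respectively, define the local function
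$$\beta(y)=\bigwedge_{v\in A}(\|y-v\|>\varepsilon),\qquad\beta(y)=b^c\wedge\bigwedge_{v\in A}(\|y-v\|>0).$$
By exhaustion, it suffices to show that $\beta$ vanishes on $F(x)$ for $x$ near $x_0$. Put
$$c_n=\bigvee\{\beta(y):y\in F(x),\ \|x-x_0\|\le1/n\},\qquad c=\bigwedge_nc_n.$$
The sequence $(c_n)$ decreases, and each supremum is attained at some pair $(x_n,y_n)$.

If $c=0$, put $c_0=1$ and let $\delta=1/n$ on $c_{n-1}\wedge c_n^c$. Gluing with a point of the graph over $x_0$ shows that $\beta(y)=0$ whenever $y\in F(x)$ and $\|x-x_0\|\le\delta$.

Suppose $c>0$. Fix $v_0\in A$ and replace $(x_n,y_n)$ by $(x_0,v_0)$ off $c$. We still have $x_n\to x_0$ in $\mathcal T_{\varepsilon,\lambda}$ and $\beta(y_n)\ge c$. We construct a set $C$ that meets every $F(x_\nu)$ and whose $\mathcal T_{\varepsilon,\lambda}$-closure misses $A$. The complement of this closure then contradicts rs-usc.

In case (a), take $C=\{y_\nu:\nu\in L^0(\mathcal F,\mathbb N)\}$. Indeed, $y_\nu\in F(x_\nu)$, and $\|y_\nu-v\|>\varepsilon$ on $c$ for every $v\in A$.

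In case (b), use metrizability to choose $v_j\in A$ such that no subsequence of $(I_bv_j)$ converges in $I_bA$ for $\mathcal T_{\varepsilon,\lambda}$. For each $\nu$, choose an integer $j(\nu)$ with
$$P\bigl(c\wedge(\nu\le j(\nu))\bigr)\ge P(c)/2.$$
Let $C$ consist of the points
$$w(\nu)=I_cy_\nu+I_{c^c}v_{j(\nu)}\in F(x_\nu).$$
Suppose a sequence $w(\nu_l)$ converges in $\mathcal T_{\varepsilon,\lambda}$ to some $v\in A$. Since $c\le b^c$, we have $I_bw(\nu)=I_bv_{j(\nu)}$. So the integers $j(\nu_l)$ are bounded, say by $N$. Then
$$\|w(\nu_l)-v\|\ge\min_{n\le N}\|y_n-v\|$$
on a part of $c$ of probability at least $P(c)/2$. The right side is independent of $l$ and strictly positive on $c$. This contradicts convergence in probability. ∎

**Proof of Theorem C, part 1.** A $\mathcal T_{\varepsilon,\lambda}$-usc map is clearly rs-usc.

Suppose $F$ is $\mathcal T_c$-usc, and let $(x_n)$ and $V$ be as in the definition of rs-usc. There is $\delta\in L^0_{++}$ such that $\|x-x_0\|\le\delta$ implies $F(x)\subseteq V$. A subsequence of $\|x_n-x_0\|$ tends to zero almost surely. So, almost surely, infinitely many $n$ satisfy $\|x_n-x_0\|\le\delta$. Take $\nu_l$ to be the $l$-th such index.

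Now let $F$ be rs-usc with closed values, and let $(x,y)\in X\times Y$ be in the closure of its graph. Choose $y_n\in F(x_n)$ with $\|x_n-x\|\le1/n$ and $\|y_n-y\|\le1/n$.

Suppose $y\notin F(x)$. By Lemma 2.1(a) and metrizability, $F(x)$ has a $\mathcal T_{\varepsilon,\lambda}$-neighbourhood $V$ whose $\mathcal T_{\varepsilon,\lambda}$-closure omits $y$. For suitable random indices, $y_{\nu_l}\in F(x_{\nu_l})\subseteq V$ for large $l$. But $\|y_{\nu_l}-y\|\le1/l$, a contradiction.

The fixed point assertion follows from Theorem A with $k=1$ and $J=\emptyset$, using Lemma 2.1(c) and Proposition 3.1(a).

**Part 3.** We prove the following statement for an arbitrary base.

> (∗) If $F$ is rs-usc and $I_{e^c}F(x_1)$ is not a singleton for some $x_1$, then for every $x_0$ we have $F(x)\subseteq F(x_0)$ for $x$ near $x_0$.

There are $v,v'\in F(x_1)$, a real $\varepsilon>0$, and disjoint nonzero $b_1,b_2\le e^c$ on which $\|v-v'\|\ge\varepsilon$. Each $b_i$ contains a sequence of events that are independent and of probability $1/2$ under $P(\cdot\mid b_i)$. Gluing $v$ and $v'$ along these events gives a sequence in $I_{b_i}F(x_1)$ with no subsequence that is Cauchy in probability. So $I_{b_i}F(x_1)$ is not $\mathcal T_{\varepsilon,\lambda}$-compact.

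Apply Lemma 6.1(b) at $I_{b_i}x_1+I_{b_i^c}x_0$, and test it at $I_{b_i}x_1+I_{b_i^c}x$. For $x$ near $x_0$, we obtain
$$I_{b_i^c}F(x)\subseteq I_{b_i^c}F(x_0)\qquad(i=1,2).$$
Since $b_1^c\vee b_2^c=1$ and $F(x_0)$ is stable, (∗) follows.

**Part 2, finitely many atoms.** By part 1, we need only show that an rs-usc map is $\mathcal T_c$-usc. Let $A=F(x_0)$, and let $U\supseteq A$ be $\mathcal T_c$-open. By (∗), we may assume that $I_{e^c}A$ is a singleton. Since there are finitely many atoms, the two topologies agree on
$$Y'=\{y:I_{e^c}y\in I_{e^c}A\}.$$

If $I_bA$ is compact for every atom $b$, then $A$ is $\mathcal T_c$-compact. Hence $U$ contains $A+\{y:\|y\|\le\varepsilon\}$ for some $\varepsilon\in L^0_{++}$, and Lemma 6.1(a) applies.

Otherwise, choose an atom $b$ with $I_bA$ noncompact. Lemma 6.1(b) and gluing give, for $x$ near $x_0$,
$$F(x)\subseteq F(I_bx+I_{b^c}x_0)\subseteq Y'.$$
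Choose a $\mathcal T_{\varepsilon,\lambda}$-open $V$ with $V\cap Y'=U\cap Y'$. If $F(x)\subseteq U$ failed arbitrarily near $x_0$, there would be points $x_n$, equal to $x_0$ off $b$, with $\|x_n-x_0\|\le1/n$ and $F(x_n)\not\subseteq V$. Every random index is constant on $b$, so each $x_\nu$ is one of the $x_n$. This contradicts rs-usc.

**Part 2, infinitely many atoms.** Identify $G=\{x\in L^0:0\le x\le I_e\}$ with $[0,1]^{\mathbb N}$. Then $\mathcal T_{\varepsilon,\lambda}$ is the product topology and $\mathcal T_c$ is the box topology. The stable map
$$F(x)=\{y\in G:y\le x\}$$
has closed graph in the compact product topology. So it is $\mathcal T_{\varepsilon,\lambda}$-usc, and hence rs-usc.

The function $L(y)=\limsup_iy_i$ is unchanged by adding a null sequence, so it is locally constant in the box topology. Therefore
$$U=\{y\in G:L(y)=0\ \text{ or }\ y_1<\tfrac12+L(y)\}$$
is $\mathcal T_c$-open in $G$. It contains $F(x^0)$, where $x^0=(\frac12,\frac12,\dots)$.

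The points $x^t=(\frac12+t,\frac12,\frac12,\dots)$ converge to $x^0$ in $\mathcal T_c$ as $t\downarrow0$. However,
$$(\tfrac12+t,t,t,\dots)\in F(x^t)\setminus U\qquad(0<t\le\tfrac12).$$
Thus $F$ is not $\mathcal T_c$-usc. ∎
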